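# The Berry–Esseen theorem for φ-mixing sequences: the sharp mixing exponent, without stationarity or the Markov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Hafouta proved the Berry–Esseen bound $C/\sigma_n$ for bounded additive functionals of uniformly elliptic inhomogeneous Markov chains, with no assumption on the growth of the variance $\sigma_n^2$. We prove this bound for every bounded sequence with $\varphi(k)=O(k^{-a})$ for some $a>1/2$, and show that it fails for $a=1/2$. The method also treats unbounded summands, including stationary sequences with a finite third moment. Under the same mixing condition, the first-order Edgeworth expansion is equivalent to the non-lattice local limit theorem.

## 1. Introduction

Let $Y_1,Y_2,\dots$ be a finite or infinite sequence of real random variables. They are centered except in Theorem 5 and its proof. For an interval of integers $I$ put $S_I=\sum_{i\in I}Y_i$ and $\sigma_I^2=\operatorname{Var}S_I$. Write $S_n$ and $\sigma_n$ when $I=[1,n]$. With $\Phi$ the standard normal distribution function, set
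$$\Delta(S)=\sup_x\big|\mathbb P\big(S-\mathbb ES\le x\sqrt{\operatorname{Var}S}\,\big)-\Phi(x)\big|.$$
The mixing coefficient $\varphi(k)$ is the supremum of $|\mathbb P(E'\mid E)-\mathbb P(E')|$ over all $j$, all $E\in\sigma(Y_i:i\le j)$ with $\mathbb P(E)>0$, and all $E'\in\sigma(Y_i:i\ge j+k)$.

### Previous results

*Markov chains.* Dolgopyat and Hafouta [1] proved $\Delta(S_n)\le C/\sigma_n$ for bounded $Y_i=f_i(X_i,X_{i+1})$, where $(X_i)$ is a uniformly elliptic inhomogeneous Markov chain. They also proved a first-order Edgeworth expansion in the irreducible case. Hafouta and Williams [4] replaced ellipticity by $\varphi$-mixing of the chain in the Berry–Esseen theorem. Expansions under weaker ellipticity appear in [5]. These results use the Markov property, under which $\varphi$-mixing is automatically exponential.

*Stationary sequences.* Rio [11] obtained the rate $n^{-1/2}$ for bounded stationary sequences with $\sum k\varphi(k)<\infty$ and $\sigma_n\to\infty$. For a rate $k^{-a}$ this requires $a>2$. For unbounded summands with third moments, Tikhomirov [12] obtained $n^{-1/2}$ up to logarithmic factors under exponential mixing.

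*General non-stationary sequences.* Williams and Hafouta [13] assume bounded third moments and linear growth of the variance. They obtain $n^{-1/2+\epsilon}$ for $a$ large in terms of $\epsilon$, and $n^{-1/2}\log^2n$ under exponential mixing. Hafouta and Leppänen [6] obtain optimal rates in the Wasserstein distance $W_2$ for bounded sequences, under conditions that include $\sum k^2\varphi(k)<\infty$.

Optimal rates are also known for functionals of the whole path of a Markov chain [3], and for stationary Bernoulli shifts under sharp coupling conditions [8]. Those hypotheses are different from ours.

### New results

**Theorem 1.** Let $a>1/2$ and $\ell\ge1$. If $|Y_i|\le K$ for all $i$ and $\varphi(k)\le(\ell/k)^a$ for all $k$, then
$$\Delta(S_n)\le C_a\,\frac{\ell K}{\sigma_n},$$
where $C_a$ depends only on $a$.

In the setting of [1], $\varphi(k)\le(1-\varepsilon_0)^{\lfloor(k-1)/2\rfloor}$, where $\varepsilon_0$ is the ellipticity constant. So Theorem 1 contains the Berry–Esseen theorem of [1]. It needs no ellipticity, no Markov property and no exponential mixing. Compared with Rio's result for $\varphi$-mixing sequences, it removes stationarity and lowers the exponent from $2$ to $1/2$.

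Theorem 1 follows from a statement for unbounded summands.

**Theorem 2.** Let $2<p\le3$, $a>p/2-1$ and $\varphi(k)\le Ak^{-a}$. Suppose that for all $i$ and all intervals $I$,
$$\|Y_i\|_2\le K,\qquad \Big\|\max_{i\in I}|Y_i|\Big\|_p\le H(K+\sigma_I).\tag{1.1}$$
Then $\Delta(S_n)\le C(K/\sigma_n)^{p-2}$, where $C=C(p,a,A,H)$.

**Corollary 3.** Let $(Y_i)$ be strictly stationary with $\mathbb E|Y_1|^p<\infty$ for some $p\in(2,3]$, and let $\sigma_n\to\infty$. If $\varphi(k)=O(k^{-a})$ with $a>p/2-1$, then $\Delta(S_n)=O(n^{1-p/2})$.

**Theorem 4.** Let $\varphi(k)=O(k^{-a})$ with $a>1/2$, and let $\sigma_n\to\infty$. Suppose that $(Y_i)$ is uniformly bounded, or strictly stationary with $\mathbb E|Y_1|^3<\infty$. Then $\mathbb ES_n^3=O(\sigma_n^2)$, and the following are equivalent.

**(E)** $\displaystyle\sup_x\Big|\mathbb P(S_n\le x\sigma_n)-\Phi(x)-\frac{\mathbb ES_n^3}{6\sigma_n^3}(1-x^2)\Phi'(x)\Big|=o(1/\sigma_n)$.

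**(L)** For all $h,T>0$, $\displaystyle\sup_{|x|\le T\sigma_n}\big|\sigma_n\mathbb P(x<S_n\le x+h)-h\Phi'(x/\sigma_n)\big|\to0$.

Dolgopyat and Sarig [2] proved (L) for bounded irreducible functionals of uniformly elliptic chains. Thus Theorem 4 extends the first-order expansion of [1].

For the last theorem, let $\rho(k)$ be the supremum over $j$ of the maximal correlation between $\sigma(Y_i:i\le j)$ and $\sigma(Y_i:i\ge j+k)$.

**Theorem 5 (sharpness).**

(i) For every $a\in(0,1/2]$ there is a $\{\pm1\}$-valued sequence with $\varphi(k)=O(k^{-a})$ such that, along a subsequence, $\sigma_n\asymp\sqrt n$ and
$$\Delta(S_n)\ge c\,n^{-a}\quad\text{if }a<1/2,\qquad \Delta(S_n)\ge c\,n^{-1/2}\log n\quad\text{if }a=1/2.$$

(ii) Let $r_k>0$ satisfy $r_k^{1/k}\to1$. For every $C$ there are $n$ and $\{\pm1\}$-valued $Y_1,\dots,Y_n$ with $\rho(k)\le r_k$ for all $k$ and $\Delta(S_n)>C/\sigma_n$.

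Hence Theorem 1 holds exactly when $a>1/2$, and the threshold $p/2-1$ in Theorem 2 cannot be lowered. Moreover, $\varphi$ cannot be replaced by $\rho$ at any subexponential rate. The factor $\ell$ in Theorem 1 is also optimal, as one sees by repeating each of a sequence of independent signs $\ell$ times.

Our counterexamples are not stationary, and we do not determine the best exponent within the stationary class. We also do not address the higher-order expansions of [1].

### Method

We first group the summands into blocks of constant variance, as in [1]. A telescoping identity of Tikhomirov's type [12] then gives an approximate first-order recursion for characteristic functions. The recursion remains valid after inserting an arbitrary weight that depends on the past.

Low frequencies are treated with this recursion. Higher frequencies are treated one dyadic band at a time, using the weight to localize in space. The proof closes by induction on the Kolmogorov distance, as in Rio [11].

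## 2. Reduction to linear variance

For complex variables write $\operatorname{Cov}(U,V)=\mathbb EUV-\mathbb EU\,\mathbb EV$. Call $(U,V)$ *$k$-separated* if, for some $j$, $U$ is a function of $(Y_i)_{i\le j}$ and $V$ is a function of $(Y_i)_{i\ge j+k}$. For such a pair, Ibragimov's inequality [7] gives
$$|\operatorname{Cov}(U,V)|\le8\varphi(k)^{1/s}\|U\|_s\|V\|_{s'},\qquad 1\le s<\infty,\quad \tfrac1s+\tfrac1{s'}=1.\tag{2.1}$$
Suppose that all $\|Y_i\|_2\le1$ and that $I$ precedes $J$. Splitting off the first $k$ terms of $J$ gives
$$|\operatorname{Cov}(S_I,S_J)|\le\sigma_I\big(k+8\varphi(k)^{1/2}(\sigma_J+k)\big).\tag{2.2}$$

In the next two lemmas, $\varphi(k)\le Ak^{-a}$ with $a>0$, and constants may depend on $A$ and $a$. The first lemma is standard; the proof of its second bound is Peligrad's argument [10].

**Lemma 6.** For every interval $I$ and every $q\ge2$,
$$\sigma_I\le C|I|^{1/2}\max_{i\in I}\|Y_i\|_2,\qquad \|S_I\|_q\le C_q\Big(\max_{J\subset I}\sigma_J+\big\|\max_{i\in I}|Y_i|\big\|_q\Big),$$
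where $J$ ranges over subintervals.

*Proof.* For the first bound, normalize $\max\|Y_i\|_2=1$. Let $v_j=\max\{\sigma_J:J\subset I,\ |J|\le2^j\}$. Halve an interval and use (2.2) with $k=\lceil2^{j/4}\rceil$. This gives
$$v_{j+1}\le\sqrt2\,(1+C2^{-aj/8})v_j+C2^{j/4},$$
so $2^{-j/2}v_j$ is bounded.

For the second bound, let $T_j$ be the partial sums within $I$, with $T_j=S_I$ beyond its end. Put $T^*=\max|T_j|$ and $Y^*=\max_I|Y_i|$; we may assume $Y^*\in L^q$. Let $\gamma=9^{-q}/8$, fix $k$ with $\varphi(k)\le\gamma$, and put $x_0=\gamma^{-1/2}\max_J\sigma_J$.

For $x>x_0$, the conditional probability of $|S_I-T_{j+k}|>x$ given any event up to time $j$ is at most $2\gamma$. Stop when $|T_j|$ first exceeds $3x$, respectively $x$. We obtain
$$\mathbb P(T^*>3x)\le\mathbb P(|S_I|>x)+\mathbb P(kY^*>x)+2\gamma\,\mathbb P(T^*>3x),$$
$$\mathbb P(|S_I|>3x)\le\mathbb P((k+1)Y^*>x)+2\gamma\,\mathbb P(T^*>x).$$
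Integrate against $qx^{q-1}dx$ and put $B=x_0^q+(k+1)^q\|Y^*\|_q^q$. Then
$$\|T^*\|_q^q\le2\cdot3^q(B+\|S_I\|_q^q),\qquad \|S_I\|_q^q\le3^q(B+2\gamma\|T^*\|_q^q).$$
Since $4\gamma9^q=1/2$, the bound follows. ∎

**Lemma 7.** There is $R=R(A,a)\ge1$ with the following property. Suppose that all $\|Y_i\|_2\le1$ and $\sigma_n\ge R$. Then $[1,n]$ splits into consecutive intervals $J_1,\dots,J_N$ such that:

- $\sigma_J\le6R$ for every subinterval $J$ of any $J_l$;
- the variables $X_l=S_{J_l}/R$ satisfy $\operatorname{Var}\sum_{l\in\mathcal I}X_l\ge|\mathcal I|/2$ for every interval $\mathcal I\subset[1,N]$.

*Proof.* Working from the left, end each interval as soon as its sum has $L^2$ norm at least $R$. Attach the leftover indices to the last interval. Every initial segment of a $J_l$ then has norm at most $2R+1\le3R$, which gives the first claim.

By (2.2) with $k=\lceil\sqrt R\rceil$, sums over two disjoint intervals, each of norm at most $3R$, have covariance at most $\gamma R^2$ in modulus. Here $\gamma=\gamma(R)\to0$ as $R\to\infty$. Hence $1-2\gamma\le\operatorname{Var}X_l\le9$, and $|\operatorname{Cov}(X_l,X_{l'})|\le\gamma$ for $l\ne l'$.

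Let $w_j$ be the minimum of $|\mathcal I|^{-1}\operatorname{Var}\sum_{\mathcal I}X_l$ over $|\mathcal I|\le2^j$. Then $w_j\ge1-(2^j+1)\gamma$. The mixing coefficients of $(X_l)$ are at most $\varphi(k)$. Apply Lemma 6 and (2.2) to $(X_l/3)$, with $k=\lceil2^{j/4}\rceil$. This gives
$$w_{j+1}\ge w_j-C(2^{-j/4}+2^{-aj/8}),$$
with $C$ independent of $R$. Choose $j_0$ so that these losses sum to at most $1/4$ over $j\ge j_0$. Then choose $R$ so that $(2^{j_0}+1)\gamma\le1/4$. ∎

Sections 3–5 prove the following normalized statement.

**Proposition 8.** Let $2<p\le3$, $\delta=p/2-1$ and $a>\delta$. Suppose that for all $k$, $i$ and $I$,
$$\varphi(k)\le Ak^{-a},\qquad\|Y_i\|_p\le M,\qquad\sigma_I^2\ge|I|/2.\tag{N}$$
Then $\Delta(S_n)\le C(p,a,A,M)\,n^{-\delta}$.

*Proof of Theorem 2.* Scale so that $K=1$. The claim is trivial if $\sigma_n<R$. Otherwise take the blocks of Lemma 7. By (1.1) and Lemma 6, the sequence $(X_l)$ satisfies (N) with $M=M(p,a,A,H)$, and $\sigma_n^2\le CR^2N$. Apply Proposition 8 to $(X_l)$. ∎

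*Proof of Theorem 1.* Sum the $Y_i$ over consecutive groups of length $\lceil\ell\rceil$, the last possibly shorter. The new variables are bounded by $2\ell K$, and their mixing coefficients are at most $2^ak^{-a}$. Apply Theorem 2 with $p=3$ and $H=1$. ∎

*Proof of Corollary 3.* By stationarity and $\sigma_n\to\infty$, the intervals constructed in Lemma 7 have bounded length. Hence $\sigma_n^2\ge cn$ for large $n$. Since $\|\max_I|Y_i|\|_p\le|I|^{1/p}\|Y_1\|_p$, condition (1.1) holds and Theorem 2 applies. ∎

## 3. A recursion for characteristic functions

Assume (N) through Section 5. Decreasing $a$ if necessary, assume $\delta<a\le1$. Put
$$\eta=\min(\delta,a-\delta)/100.$$
Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $p,a,A,M$. So does the large constant $m_0$, which we enlarge finitely many times.

To an integer $m\ge1$ we attach
$$b=\lceil m^{1-\eta}\rceil,\qquad R_m=m^{1/2+\eta}.$$
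Note that $\varphi(b)\lesssim m^{-\delta-99\eta}$.

**Lemma 9.** (a) If $|I|\le m$, then $\|S_I\|_p\lesssim\sqrt m$ and $\mathbb E\big[|S_I|^p;\,|S_I|>R_m\big]\lesssim m$.

(b) Let $(U,V)$ be $b$-separated, with $|U|\le X^\alpha$ and $|V|\le X'^\beta$, where $\alpha,\beta\ge1$ and $\alpha+\beta\le p$. Suppose that each of $X,X'$ is the maximum of at most two variables $|S_I|$ with $|I|\le m$. Then
$$|\operatorname{Cov}(U,V)|\lesssim m^{(\alpha+\beta)/2-\delta-30\eta}.$$

*Proof.* (a) The first bound follows from Lemma 6. For the second, split each $Y_i$ according to whether $|Y_i|\le\sqrt m$, and center both parts. This writes $S_I=S'+S''$. The summands of $S''$ have variance $\lesssim m^{-\delta}$. Lemma 6, applied to the two new sequences, gives
$$\|S'\|_q\le C_q\sqrt m\quad(q\ge2),\qquad\|S''\|_p\lesssim m^{(1-\delta)/2}+m^{1/p}\lesssim m^{1/p}.$$
Now
$$|S_I|^p\mathbf 1_{|S_I|>R_m}\le2^p|S'|^p\mathbf 1_{|S'|>R_m/2}+2^p|S''|^p.$$
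With $q=p+\delta/\eta$, the first term has mean $\lesssim m^{q/2}R_m^{p-q}=m$.

(b) Write $V=V_1+V_2$, where $V_1=V\mathbf 1_{|V|\le R_m^\beta}$. By (a), $\|V_2\|_{p/\beta}\lesssim m^{\beta/p}$ and $\|U\|_{p/(p-\beta)}\lesssim m^{\alpha/2}$. By (2.1),
$$|\operatorname{Cov}(U,V)|\lesssim\varphi(b)\,m^{\alpha/2}R_m^\beta+\varphi(b)^{1-\beta/p}m^{\alpha/2+\beta/p}.$$
To finish, use $\beta\le2$, $1-\beta/p\ge1/3$ and $\beta/p-\delta(1-\beta/p)=\beta/2-\delta$. ∎

Let $\chi_I(t)=\mathbb Ee^{itS_I}$. Fix an interval $I$ of length $m\ge m_0$, and a real $t$ with
$$\tau:=|t|\sqrt m\le m^{\eta/4}.\tag{3.1}$$
Split $I$, independently of $t$, into consecutive blocks $I_1,\dots,I_N$ with lengths in $[b,2b]$. Then $m^\eta/4\le N\le m^\eta$. Write $B_l=S_{I_l}$ and $\langle j,l\rangle=I_{j+1}\cup\dots\cup I_l$. Put
$$\theta=t^2b,\qquad\varepsilon=\tau^pm^{-\delta-30\eta},\qquad\varepsilon'=\tau^2m^{-\delta-30\eta},\qquad\zeta=m^{-\delta-29\eta}.$$
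From (3.1),
$$\theta\le2\tau^2m^{-\eta}\le2m^{-\eta/2},\qquad\varepsilon,\varepsilon'\le\zeta,\qquad\theta\varepsilon'\lesssim\varepsilon.$$
If two subintervals $J,J'$ of $I$ have a whole block between them, Lemma 9(b) gives
$$t^2|\operatorname{Cov}(S_J,S_{J'})|\lesssim\varepsilon'.\tag{3.2}$$

**Lemma 10.** There are a constant $\nu\in\mathbb N$ and numbers $\mu_l=1+O(\theta)$, with $|\mu_l-1|\le1/2$, such that the following holds. Let $j\ge0$, and let $W$ be any integrable function of the variables preceding $I_{j+1}$. Put $u_l=\mathbb E[We^{itS_{\langle j,l\rangle}}]$. Then for $j+\nu<l\le N$,
$$u_l=\mu_lu_{l-1}+O(\zeta\|W\|_1).\tag{3.3}$$
If $W=1$, then more precisely
$$u_l=\mu_lu_{l-1}-t^2\operatorname{Cov}(S_{\langle j,l-2\rangle},B_l)+O(\varepsilon).\tag{3.4}$$
The numbers $\mu_l$ do not depend on $j$ or $W$.

*Proof.* Fix an integer $d\ge p+4/\eta$, so that $\theta^{d/2}\lesssim\tau^p/m\le\varepsilon$. Put $r=2d-1$, $\nu=r^2+r$ and $\xi_l=e^{itB_l}-1$.

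*Step 1: long products are negligible.* Consider a product of between $2$ and $r$ of the $\xi$'s. If $X$ is the maximum of two of the corresponding $|B_l|$, its modulus is
$$\lesssim\min(1,|t|X)^2\le(|t|X)^{p-1}.\tag{3.5}$$
Let $\pi_k=\mathbb E|\xi_{i+2}\xi_{i+4}\cdots\xi_{i+2k}|$. Since $\|\xi_l\|_2\lesssim\sqrt\theta$, we have $\pi_2\lesssim\theta$. For $3\le k\le d$, Lemma 9(b) with $(\alpha,\beta)=(p-1,1)$ gives $\pi_k\lesssim\sqrt\theta\,\pi_{k-1}+\varepsilon$. Thus $\pi_d\lesssim\varepsilon$. Since $|\xi_l|\le2$,
$$\mathbb E|\xi_{l-r+1}\cdots\xi_l|\lesssim\varepsilon.\tag{3.6}$$

*Step 2: a recursion of bounded order.* Let $Z_l=We^{itS_{\langle j,l\rangle}}$, so that $Z_l=Z_{l-1}(1+\xi_l)$ and $|Z_l|=|W|$. For $l>j+r$, repeated substitution gives
$$Z_l=Z_{l-1}+\sum_{s=1}^rZ_{l-s-1}\,\xi_{l-s+1}\cdots\xi_l+Z_{l-r-1}\,\xi_{l-r}\cdots\xi_l.$$
With $c_{l,s}=\mathbb E[\xi_{l-s+1}\cdots\xi_l]$, it follows that
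$$u_l=u_{l-1}+\sum_{s=1}^rc_{l,s}u_{l-s-1}+e_l,\tag{3.7}$$
where
$$e_l=\sum_{s=1}^r\operatorname{Cov}(Z_{l-s-1},\,\xi_{l-s+1}\cdots\xi_l)+\mathbb E[Z_{l-r-1}\xi_{l-r}\cdots\xi_l].$$
In the $s$-th covariance, the block $I_{l-s}$ separates the two arguments. The last term is at most $2\mathbb E|W\xi_{l-r+1}\cdots\xi_l|$ in modulus, and here $I_{l-r}$ separates $W$ from the product. So (2.1), in its $L^1$–$L^\infty$ form, and (3.6) give
$$|e_l|\lesssim(\varphi(b)+\varepsilon)\|W\|_1\lesssim\zeta\|W\|_1.\tag{3.8}$$

Now let $W=1$. The last term of $e_l$ is $O(\varepsilon)$ by (3.6). In each covariance we may replace $Z_k$ by $Z_k-1$, and $|Z_k-1|\le|tS_{\langle j,k\rangle}|$. The terms with $s\ge2$ are therefore $O(\varepsilon)$, by (3.5) and Lemma 9(b) with $(\alpha,\beta)=(1,p-1)$.

For $s=1$, write $S=S_{\langle j,l-2\rangle}$. Then
$$\operatorname{Cov}(e^{itS},\xi_l)=-t^2\operatorname{Cov}(S,B_l)+\operatorname{Cov}(itS,\xi_l-itB_l)+\operatorname{Cov}(e^{itS}-1-itS,\xi_l).$$
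Since $|e^{ix}-1-ix|\le2|x|^{p-1}$, Lemma 9(b) shows that the last two terms are $O(\varepsilon)$. Hence
$$e_l=-t^2\operatorname{Cov}(S_{\langle j,l-2\rangle},B_l)+O(\varepsilon)=O(\varepsilon'+\varepsilon)\qquad(W=1).\tag{3.9}$$

*Step 3: reduction to first order.* We have $|c_{l,s}|\lesssim\theta$. For $s=1$ this uses $\mathbb EB_l=0$, and for $s\ge2$ it follows from Cauchy–Schwarz. Define $\mu_l=1$ for $l\le r$, and
$$\mu_l=1+\sum_{s=1}^r\frac{c_{l,s}}{\mu_{l-1}\cdots\mu_{l-s}}\qquad(l>r).$$
By induction, $|\mu_l-1|\le C\theta\le1/2$ when $m_0$ is large.

For $l>j$ put $w_l=u_l-\mu_lu_{l-1}$, so that $|w_l|\le3\|W\|_1$. For $l>j+r$ and $s\le r$,
$$u_{l-s-1}=\frac{u_{l-1}}{\mu_{l-1}\cdots\mu_{l-s}}+O\Big(\max_{1\le i\le r}|w_{l-i}|\Big).$$
Substituting in (3.7) gives
$$|w_l-e_l|\le C\theta\max_{1\le i\le r}|w_{l-i}|.\tag{3.10}$$
Let $e^*=\max_l|e_l|$, and take $m_0$ so large that $C\theta\le1/2$. Induction on $k$ gives
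$$|w_l|\le2e^*+3(C\theta)^k\|W\|_1\qquad(l>j+kr).$$
Take $k=r$ and use (3.10) once more. For $l>j+\nu$ we obtain
$$w_l=e_l+O(\theta e^*+\varepsilon\|W\|_1).$$
Now (3.8) gives (3.3). Since $\theta\varepsilon'\lesssim\varepsilon$, (3.9) gives (3.4). ∎

## 4. Low frequencies

By Lemma 6, there is a constant $c_0\in(0,1]$ such that $|\chi_I(t)-1|\le1/10$ whenever $t^2|I|\le c_0$. In that range define, with the principal logarithm,
$$\Lambda_I(t)=\log\chi_I(t)+t^2\sigma_I^2/2.$$

**Proposition 11.** If $t^2|I|\le c_0$, then $|\Lambda_I(t)|\lesssim|I|\,|t|^p$.

*Proof.* Let
$$\Gamma(x)=\sup\Big\{\frac{|\Lambda_J(t)|}{|J|\,|t|^p}:\ |J|\le x,\ 0<t^2|J|\le c_0\Big\}.$$
Taylor's formula and Lemma 9(a) give $\Gamma(x)\lesssim x^\delta$.

Let $|I|=m\ge m_0$ and $\tau^2\le c_0$. Divide (3.4) by $u_{l-1}=\chi_{\langle j,l-1\rangle}(t)$ and take logarithms. The numbers $u_l$, $u_{l-1}$ and $\mu_l$ are all $1+O(\tau^2)$, and $\tau^2\varepsilon'\le\varepsilon$. Using (3.2), we get
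$$\log u_l-\log u_{l-1}=\log\mu_l-t^2\operatorname{Cov}(S_{\langle j,l-2\rangle},B_l)+O(\varepsilon).$$
Add $\frac{t^2}2(\sigma^2_{\langle j,l\rangle}-\sigma^2_{\langle j,l-1\rangle})$ to both sides. The long-range covariance cancels, and for $l>j+\nu$,
$$\Lambda_{\langle j,l\rangle}-\Lambda_{\langle j,l-1\rangle}=\log\mu_l+\tfrac{t^2}2\operatorname{Var}B_l+t^2\operatorname{Cov}(B_{l-1},B_l)+O(\varepsilon).$$
Apart from the error term, the right side does not depend on $j$.

Choose $j$ so that the length of $\langle0,j\rangle$ is within $2b$ of $m/2$. Put $I'=\langle0,j+\nu\rangle$ and $I''=\langle j,N\rangle$. Compare the starting points $0$ and $j$, and sum over $j+\nu<l\le N$. Since $N\varepsilon\le|t|^pm^{1-29\eta}$,
$$\Lambda_I=\Lambda_{I'}+\Lambda_{I''}-\Lambda_{I'\cap I''}+O(|t|^pm^{1-\eta}).\tag{4.1}$$
For $m_0$ large, each of the three intervals on the right has length at most $3m/4$. Their lengths sum to at most $m+4\nu b$. Hence
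$$\Gamma(x)\le(1+Cx^{-\eta})\,\Gamma(3x/4)+Cx^{-\eta}\qquad(x\ge2m_0).$$
Iterating gives
$$\sup_x\Gamma(x)\lesssim\Gamma(x_0)+x_0^{-\eta}\qquad\text{for every }x_0\ge2m_0.\tag{4.2}$$
Take $x_0=2m_0$. ∎

**Proposition 12.** Let $|I|=m\ge m_0$ and $\tau=|t|\sqrt m\le m^{\eta/4}$. Then
$$|\chi_I(t)-e^{-t^2\sigma_I^2/2}|\lesssim\tau^pm^{-\delta}e^{-\tau^2/4}+m^{-\delta-28\eta}.\tag{4.3}$$
For every integrable function $W$ of the variables preceding $I$,
$$|\mathbb E[We^{itS_I}]|\lesssim\|W\|_1\big(e^{-\tau^2/4}+m^{-\delta-28\eta}\big).\tag{4.4}$$

*Proof.* For $l>\nu$, put $J=\langle l-\nu-1,l\rangle$ and $J^-=\langle l-\nu-1,l-1\rangle$. Then $t^2|J|\le2(\nu+1)\theta\le c_0$. By (3.3) with $W=1$, we have $\mu_l=\chi_J/\chi_{J^-}+O(\zeta)$. Take logarithms and apply (3.2) to $\langle0,l-\nu-1\rangle$ and $I_l$. This gives
$$\log\mu_l=-\tfrac{t^2}2\big(\sigma^2_{\langle0,l\rangle}-\sigma^2_{\langle0,l-1\rangle}\big)+\Lambda_J-\Lambda_{J^-}+O(\zeta).\tag{4.5}$$
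Both $\Lambda$ terms are $O(b|t|^p)$ by Proposition 11. So for $\nu\le k\le N$,
$$P_k:=\prod_{l=k+1}^N\mu_l=\exp\Big\{-\tfrac{t^2}2\big(\sigma_I^2-\sigma^2_{\langle0,k\rangle}\big)+O(\tau^pm^{-\delta}+N\zeta)\Big\}.$$
The error in the exponent is bounded, because $\eta\le\delta$. For $k<N$, Cauchy–Schwarz and (3.2) give
$$\tfrac{t^2}2\big(\sigma_I^2-\sigma^2_{\langle0,k\rangle}\big)\ge t^2\operatorname{Cov}\big(S_{\langle0,k\rangle},\,B_{k+1}+S_{\langle k+1,N\rangle}\big)\ge-C(\tau\sqrt\theta+\varepsilon')\ge-C.$$
Thus all $P_k$ are bounded. Iterating (3.3) with $j=0$ now gives
$$u_N=P_\nu u_\nu+O(N\zeta\|W\|_1),\qquad N\zeta\le m^{-\delta-28\eta}.\tag{4.6}$$
We have $t^2\sigma_I^2/2\ge\tau^2/4$, $t^2\sigma^2_{\langle0,\nu\rangle}\lesssim\theta$ and $|u_\nu|\le\|W\|_1$. This proves (4.4).

When $W=1$, Proposition 11 gives $u_\nu=\exp\{-t^2\sigma^2_{\langle0,\nu\rangle}/2+O(b|t|^p)\}$. Substituting in (4.6) proves (4.3). ∎

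## 5. High frequencies and the proof of Proposition 8

Fix an even real Schwartz function $\omega$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$$\omega_L(y)=L^{-1}\omega(y/L),\qquad g(y)=\int_{y/2}^y\omega.$$
Then $g$ is a Schwartz function, and $\hat g$ is supported in $\{1/2\le|s|\le2\}$. If $F$ is the distribution function of $S_n$, then
$$(F*\omega_L-F*\omega_{2L})(x)=\mathbb E\,g\big((x-S_n)/L\big).$$

Set
$$D_n=n^{-\delta}+\max_{n/2\le k\le n}\Delta(S_k).$$
For $n/2\le k\le n$, $1\le m\le n$ and any $x$, comparison with the normal law gives
$$\mathbb P(|S_k-x|\le2R_m)\lesssim R_m/\sqrt n+\Delta(S_k)\lesssim m^{\delta+\eta}D_n.\tag{5.1}$$
Here we used $m^{1/2-\delta}\le n^{1/2-\delta}$.

**Proposition 13.** There is a constant $L_1\ge1$ such that, if $L\ge L_1$ and $L^{2+\eta/2}\le n/2$, then
$$\|F*\omega_L-F*\omega_{2L}\|_\infty\lesssim L^{-\eta}D_n.$$

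*Proof.* Let $m=\lfloor L^{2+\eta/2}\rfloor$. For $L_1$ large, $m\ge\max(L^2,m_0)$. Fix $x$, and let $E=\{|S_{n-m}-x|\le2R_m\}$. We split $\mathbb E\,g((x-S_n)/L)$ into three parts.

*The event $E$.* Apply Fourier inversion to $g$. Only frequencies $1/(2L)\le|t|\le2/L$ occur. For $L_1$ large, they satisfy
$$L^{\eta/4}/4\le|t|\sqrt m\le m^{\eta/4}.$$
Apply (4.4) to the last $m$ summands, with $W=\mathbf 1_Ee^{itS_{n-m}}$. The term $e^{-\tau^2/4}$ decays faster than any power of $m$. With (5.1), we obtain
$$\big|\mathbb E\big[\mathbf 1_E\,g((x-S_n)/L)\big]\big|\lesssim m^{-\delta-28\eta}\,\mathbb P(E)\lesssim m^{-\eta}D_n.$$

*The event $E^c\cap\{|S_n-x|>R_m\}$.* We have $|g(y)|\lesssim|y|^{-2/\eta}$ and $R_m/L\ge m^\eta$. Cover the possible values of $S_n$ by intervals of length $R_m$ and use (5.1). The contribution is
$$\lesssim\sum_{i\ge1}(im^\eta)^{-2/\eta}\,m^{\delta+\eta}D_n\lesssim m^{-\eta}D_n.$$

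*The event $E^c\cap\{|S_n-x|\le R_m\}$.* Since $g$ is bounded, it suffices to bound the probability. Let $m_i=2^im$ for $0\le i\le i_*$, where $n/4<m_{i_*}\le n/2$. Define
$$\mathcal B_i=\{|S_n-S_{n-m_i}|>R_{m_i}\}.$$
Lemma 9(a) gives $\mathbb P(\mathcal B_i)\lesssim m_iR_{m_i}^{-p}\le m_i^{-\delta-2\eta}$.

On our event, $\mathcal B_0$ occurs. Let $i$ be the largest index for which $\mathcal B_i$ occurs. The case $i=i_*$ has probability $\lesssim n^{-\delta-2\eta}\le m^{-\eta}D_n$.

If $i<i_*$, then $\mathcal B_{i+1}$ fails, so $|S_{n-m_{i+1}}-x|\le2R_{m_{i+1}}$. This last event and $\mathcal B_i$ are $m_i$-separated. By (5.1) and the definition of $\varphi$, their intersection has probability
$$\lesssim m_i^{\delta+\eta}D_n\big(\mathbb P(\mathcal B_i)+\varphi(m_i)\big)\lesssim m_i^{-\eta}D_n.$$
The sum over $i$ is $\lesssim m^{-\eta}D_n$. ∎

*Proof of Proposition 8.* Let $G(x)=\Phi(x/\sigma_n)$, and let $L_0\ge L_1$ be a power of two. Let $v$ be the Fejér probability density with Fourier support $[-1/L_0,1/L_0]$. The smoothing inequality [9, §XVI.3, Lemma 1] states that
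$$\|F-G\|_\infty\le2\|(F-G)*v\|_\infty+\tfrac{24}\pi L_0\|G'\|_\infty.$$
Since $v=\omega_{L_0}*v$, it follows that
$$\Delta(S_n)\lesssim\|(F-G)*\omega_{L_0}\|_\infty+L_0/\sqrt n.$$

Let $L_*$ be the smallest power of two with $L_*^{2+\eta/2}>n/2$. Then $\sqrt n/L_*\asymp n^{\eta/(8+2\eta)}$. For $n\ge n_0(L_0)$ we have $L_*>L_0$, $n\ge m_0$ and $2\sqrt n/L_*\le n^{\eta/4}$.

Use Fourier inversion, with Proposition 11 for $t^2n\le c_0$ and (4.3) for the remaining $t$. This gives
$$\|(F-G)*\omega_{L_*}\|_\infty\lesssim\int_{|t|\le2/L_*}\big|\mathbb Ee^{itS_n}-e^{-t^2\sigma_n^2/2}\big|\frac{dt}{|t|}\lesssim n^{-\delta}+n^{-\delta-28\eta}\log n\lesssim n^{-\delta}.$$
Also,
$$\|G*\omega_{L_0}-G*\omega_{L_*}\|_\infty\lesssim\int_{|t|\ge1/L_*}e^{-t^2n/4}\frac{dt}{|t|},\tag{5.2}$$
which decays faster than any power of $n$. Finally, summing Proposition 13 over $L=L_0,2L_0,\dots,L_*/2$ gives
$$\|F*\omega_{L_0}-F*\omega_{L_*}\|_\infty\lesssim L_0^{-\eta}D_n.\tag{5.3}$$
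Altogether, with $C$ independent of $L_0$,
$$\Delta(S_n)\le CL_0n^{-\delta}+CL_0^{-\eta}\max_{n/2\le k\le n}\Delta(S_k)\qquad(n\ge n_0(L_0)).$$
Choose $L_0$ so that $2^\delta CL_0^{-\eta}\le1/2$. The inequality applies to every initial segment of the sequence. So the finite number $D^*=\max_{k\le n}k^\delta\Delta(S_k)$ satisfies
$$D^*\le n_0(L_0)^\delta+CL_0+D^*/2.$$
Hence $D^*\lesssim1$. ∎

This completes the proofs of Theorems 1 and 2 and Corollary 3.

## 6. Proof of Theorem 4

Rescaling by a constant does not affect (E) or (L). By Lemma 7, we may therefore work with a triangular array whose rows satisfy (N) with $p=3$. We again write $n$ for the row length and $\sigma\asymp\sqrt n$ for the standard deviation of the row sum.

The variables $|Y_i|^3$ of this array are uniformly integrable. In the bounded case this follows from Lemma 6 with $q=4$. In the stationary case it holds because the blocks have bounded length.

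*Step 1: the cubic term.* Put $\kappa_I=\mathbb ES_I^3$. As $t\to0$, we have $\Lambda_I(t)/(it)^3\to\kappa_I/6$. Proposition 11 therefore gives $|\kappa_I|\lesssim|I|$, which is the first claim of the theorem.

The intervals in (4.1) do not depend on $t$. Dividing by $t^3$ and letting $t\to0$ shows that (4.1) also holds for $(it)^3\kappa_I/6$. Hence it holds for $\tilde\Lambda_I=\Lambda_I-(it)^3\kappa_I/6$.

Define $\tilde\Gamma$ like $\Gamma$, using $\tilde\Lambda$ and the extra restriction $|t|\le t_0$. Then $\tilde\Gamma$ satisfies (4.2), with a constant independent of $t_0$. For fixed $x_0$, uniform integrability and Taylor's formula give $\tilde\Gamma(x_0)\to0$ as $t_0\to0$, uniformly over rows. Since $x_0$ can be arbitrarily large,
$$\Lambda_I(t)=(it)^3\kappa_I/6+o(|I||t|^3)\qquad(t\to0),\tag{6.1}$$
uniformly over rows and over intervals with $t^2|I|\le c_0$.

Take $I=[1,n]$, $W=1$ and $\kappa=\kappa_I$. Insert (6.1) in (4.5) and in $u_\nu$. By (4.6), uniformly for $\tau\le n^{\eta/4}$,
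$$\chi_I(t)=\exp\big\{-t^2\sigma^2/2+(it)^3\gamma_n/6+o(n|t|^3)\big\}+O(n^{-1/2-28\eta}).$$
Here $\gamma_n=O(n)$ is a signed sum of third moments, and does not depend on $t$. Comparing with (6.1) at $t^2n=c_0$ gives $\gamma_n=\kappa+o(n)$. Therefore
$$\chi_I(t)=e^{-t^2\sigma^2/2}\big(1+(it)^3\kappa/6\big)+o(n^{-1/2})\,\tau^3e^{-\tau^2/4}+O(n^{-1/2-28\eta}).\tag{6.2}$$
By (6.1), the last term can be omitted when $\tau^2\le c_0$.

*Step 2: a smoothed expansion always holds.* The main term of (6.2) is the Fourier–Stieltjes transform of
$$\mathcal E(x)=\Phi(x/\sigma)+\frac\kappa{6\sigma^3}(1-x^2/\sigma^2)\Phi'(x/\sigma).$$
Put $Q=\sigma(F-\mathcal E)$. It is uniformly bounded by Proposition 8.

By (6.2) and Fourier inversion, $\|Q*\omega_{L_*}\|_\infty\to0$. As in (5.2), $\|\mathcal E*\omega_L-\mathcal E*\omega_{L_*}\|_\infty$ decays faster than any power of $n$ for fixed $L$. We also know now that $D_n\lesssim n^{-1/2}$. So (5.3) gives, for every power of two $L\ge L_1$,
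$$\limsup_n\|Q*\omega_L\|_\infty\lesssim L^{-\eta}.\tag{6.3}$$

*Step 3: removing the smoothing.* Uniformly in $x$,
$$\sigma(\mathcal E(x+h)-\mathcal E(x))=h\Phi'(x/\sigma)+o(1).$$
Thus (L) says that $Q(x+h)-Q(x)\to0$ uniformly on $|x|\le T\sigma$. Since (E) says that $\|Q\|_\infty\to0$, (E) implies (L).

Conversely, assume (L). We first extend it to all $x$. Take a Schwartz function $f\ge0$ with $f\ge1$ on $[0,1]$ and $\hat f$ supported in $[-1,1]$. For $L\ge h$, integration by parts gives
$$\sigma\mathbb P(x<S_n\le x+h)\le\sigma\int f\Big(\frac{y-x}L\Big)d\mathcal E(y)-\frac1L\int f'\Big(\frac{y-x}L\Big)Q(y)\,dy.$$
The first term is $L\Phi'(x/\sigma)\int f+o(1)$, uniformly in $x$. The second is unchanged when $Q$ is replaced by $Q*\omega_L$. By (6.3),
$$\limsup_n\sup_{|x|>T\sigma}\sigma\mathbb P(x<S_n\le x+h)\lesssim L\Phi'(T)+L^{-\eta}.$$
Let $T\to\infty$ and then $L\to\infty$. Together with (L), this shows that $\sup_x|Q(x+y)-Q(x)|\to0$ for every real $y$.

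By dominated convergence, $\|Q-Q*\omega_L\|_\infty\to0$ for each $L$. Now (6.3) gives $\limsup\|Q\|_\infty\lesssim L^{-\eta}$ for arbitrarily large $L$. This is (E). ∎

## 7. Proof of Theorem 5

Let $n$ be odd. Let $\mathbb P_0$ be the uniform measure on $\{\pm1\}^n$, with coordinates $Y_i$. For an odd function $h:\mathbb Z\to[-\frac14,\frac14]$, define the probability measure
$$d\mathbb P=(1+h(S_n))\,d\mathbb P_0.$$
Put $\beta=\mathbb E_0[\operatorname{sgn}(S_n)h(S_n)]$. By symmetry,
$$\mathbb P(S_n>0)=\tfrac12+\tfrac\beta2,\qquad\mathbb ES_n=\mathbb E_0[S_nh(S_n)],\qquad\mathbb ES_n^2=n.$$
In particular, $15n/16\le\sigma_n^2\le n$. Comparing distribution functions at $S_n=0$ gives
$$\Delta(S_n)\ge\frac\beta2-\frac{|\mathbb ES_n|}{\sigma_n\sqrt{2\pi}}\ge\frac\beta2-0.42\,\frac{|\mathbb ES_n|}{\sqrt n}.\tag{7.1}$$

Delete the $k-1$ coordinates strictly between $j$ and $j+k$, and let $S'$ be the sum of those that remain. The remaining coordinates have density $1+h_k(S')$ with respect to the uniform measure, where
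$$h_k(x)=\mathbb E_0\,h(x+S_{k-1}).$$
For a past event $E$ and a future event $E'$, it follows that
$$\mathbb P(E\cap E')=\mathbb P(E)\mathbb P(E')\big(1+O(\|h_k\|_\infty)\big).\tag{7.2}$$

**(i)** Take $h(s)=\frac14\operatorname{sgn}(s)|s|^{-2a}$, with $h(0)=0$. Let $p_k(y)=\mathbb P_0(S_k=y)$. Fourier inversion gives $|p_k(y+2)-p_k(y)|\lesssim1/k$. Pairing $y$ with $-y$, we obtain
$$|h_{k+1}(x)|\le\sum_{0<y\le\sqrt k}h(y)\,|p_k(y-x)-p_k(-y-x)|+k^{-a}\lesssim\frac1k\sum_{0<y\le\sqrt k}y^{1-2a}+k^{-a}\lesssim k^{-a}.$$
By (7.2), $\varphi(k)\lesssim k^{-a}$ uniformly in $n$.

Since $n$ is odd, $S_n\ne0$, so $|h(S_n)|$ is a decreasing function of $|S_n|$. Hence
$$0\le\mathbb ES_n=\mathbb E_0\big[|S_n||h(S_n)|\big]\le\beta\,\mathbb E_0|S_n|\le\beta\sqrt n.$$
By (7.1),
$$\Delta(S_n)\ge0.08\,\beta\gtrsim n^{-1/2}\sum_{0<y\le\sqrt n,\ y\text{ odd}}y^{-2a}.$$
This has the claimed order.

To obtain a single infinite sequence, concatenate independent such vectors. Choose their odd lengths $n_i$ so that $n_1+\dots+n_{i-1}=o(\log n_i)$. The bound (7.2) persists, as one checks on cylinder events. At the end of the $i$-th vector, the earlier vectors change the sum by at most $o(\log n_i)$. They therefore change $\Delta$ by $o(n_i^{-1/2}\log n_i)$, and the lower bounds survive.

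**(ii)** Fix a smooth $w\ge0$ supported in $[1,2]$, with $\int w=1/4$. For $L\ge2$ take
$$h(s)=g_0(s/L),\qquad g_0(y)=\int\sin(ty)\,w(t)\,dt.$$
The function $g_0$ is Schwartz, and $\int_0^\infty g_0=\int w(t)t^{-1}dt>0$. Fix $L$ and let $n\to\infty$ through odd values. Then $\mathbb ES_n\to0$, and
$$\sqrt n\,\beta\to2\sqrt{2/\pi}\sum_{s>0,\ s\text{ odd}}g_0(s/L).$$
The last sum is asymptotic to $\frac L2\int_0^\infty g_0$ as $L\to\infty$. By (7.1), we can fix $L$ so that $\sigma_n\Delta(S_n)>C$ for all large odd $n$.

It remains to bound $\rho(k)$. Let $U$ and $V$ be functions of the past and the future respectively, with mean $0$ and variance $1$ under $\mathbb P$. They are independent under $\mathbb P_0$, so
$$\mathbb E[UV]=\mathbb E_0U\,\mathbb E_0V+\mathbb E_0[UVh_k(S')],\qquad\mathbb E_0U=-\mathbb E_0[Uh_k(S')].$$
Cauchy–Schwarz gives $\rho(k)\lesssim\|h_k(S')\|_{L^2(\mathbb P_0)}$.

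We have
$$h_k(x)=\int\sin(tx/L)\cos^{k-1}(t/L)\,w(t)\,dt.$$
By Parseval's identity, $\|h_k\|_{\ell^2(\mathbb Z)}\le C_L\lambda^k$, where $\lambda=\cos(1/L)<1$. For $k<n$, every atom of $S'$ has $\mathbb P_0$-probability $\lesssim(n-k+1)^{-1/2}\le(k/n)^{1/2}$. Therefore
$$\rho(k)\le C_L\,k^{1/4}\lambda^k\,n^{-1/4}.$$
Since $r_k^{1/k}\to1$, this is at most $r_k$ for all $k$ once $n$ is large. ∎
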